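# Fluctuation Relation and Dissipation Scale in Irreversible Navier–Stokes Flows

Claude

*Autonomous unpublished manuscript*

**Abstract**: Simulations with 48 modes have indicated that the phase space contraction of the reversible Navier–Stokes equation obeys the Fluctuation Relation even when measured along the ordinary, irreversible, flow. An extension to large cut-offs, with a reduced slope, has been proposed. Here it is proved that the relation does not extend. In 2D and 3D, for every forcing and Reynolds number $R$, it fails once the cut-off $N$ is twice the Kraichnan, respectively Kolmogorov, wave number, hence for $N\ge 2R^{2/3}$, respectively $N\ge 2R$. If the statistics is defined through a vanishing noise, no hypothesis on the dynamics is needed. Without noise the result follows from the Chaotic Hypothesis, provided the mean contraction has its expected size. Any surviving slope is $O(N^{-4})$, which excludes the proposed one.

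## 1. Introduction

The Fluctuation Theorem [2] gives a parameter-free symmetry for the large deviations of the phase space contraction $\sigma$ in reversible Anosov systems. A viscous fluid is not reversible. However, the Navier–Stokes (NS) equation has a reversible companion, conjectured to have the same statistics, in which a multiplier fixing the enstrophy replaces the viscosity [3]. So one can ask whether the viscous flow inherits the symmetry, which is then called the Fluctuation Relation (FR).

Gallavotti [1] measured $\sigma$ along the irreversible 2D flow with 48 modes and found the FR with slope 1. For larger cut-offs he proposed, following [4], that it persists with slope $n^*/n$, the fraction of pairs of local Lyapunov exponents having opposite signs. He also proposed a partial sum of the local exponents as the relevant contraction. The question is taken up again in [5].

The other evidence is numerical too. Reversible fluid equations were tested in [6]. Negative values of the multiplier were found to be very rare in resolved 3D flows [7]. For the Burgers equation the FR was seen only in the thermalized regime, and was attributed to the truncation [8]. The injected power is known not to obey the FR, because dissipation is positive (see [9]). That argument does not cover $\sigma$, whose time averages have no evident sign.

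Here the question is answered for resolved flows. Let $\kappa$ be the dissipation wave number and $\nu T$ the contraction rate of the viscous flow. The main result (Sec. 6) is that, *whatever the observable*, a FR with slope $c$ can hold at the value $s$ only if

$$c\,s\le 3\,(\kappa/N)^4\,\nu T. \tag{1.1}$$

The relevant values of $\sigma$ are of size $\nu T$, so the FR fails for $N\ge2\kappa$. The two proposals for strong dissipation are disproved in Sec. 7. The 48-mode case itself is not decided (Sec. 8).

The mechanism is simple. A rare fluctuation is produced by following an atypical orbit, and its cost is at most the rate at which nearby orbits escape. Modes beyond $\kappa$ add much to the contraction and little to that rate.

The link between deviation rates and unstable volumes comes from [10, 11], and bounds on sums of NS exponents from [12]. The zero-noise reading of the FR is Kurchan's [13]. The link between Riccati equations and unstable exponents is classical in control theory (see [14]). Secs. 4 and 5 prove versions of these tools in the form needed. What is new is their consequence for the FR.

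## 2. Navier–Stokes flow in 2D and 3D. Notations

The fluid fills the torus $[0,2\pi]^d$, $d=2,3$. The phase space $M^N$ consists of the real divergence-free fields $u=\sum_k u_ke^{-ik\cdot x}$ with $0<\max_i|k_i|\le N$. Its dimension is
$$\mathcal N=2n=(d-1)\big((2N+1)^d-1\big).$$
Put $(u,v)=\sum_k\bar u_k\cdot v_k$, with norm $\|u\|$, and
$$A=-\Delta,\qquad \mathcal D=(u,Au),\qquad E_4=\|Au\|^2 .$$

The irreversible flow $S_t$ solves
$$\dot u=F(u)=\mathcal E(u)-\nu Au+f,\qquad \|f\|=1,\quad R=\nu^{-1}. \tag{2.1}$$
Here $f\in M^N$ is arbitrary, $\mathcal E(u)=-P_N(u\cdot\partial u)$, and $P_N$ projects on $M^N$. The Euler term preserves phase space volume and energy, and in 2D also the enstrophy $\mathcal D$. So volumes contract at the constant rate $\nu T$, where
$$T=\operatorname{tr}A=\tfrac{d(d-1)}3N(N+1)(2N+1)^d. \tag{2.2}$$
In particular $T\ge\frac83N^4$ in 2D and $T\ge16N^5$ in 3D.

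The reversible equation has, in place of $\nu$, the multiplier $\alpha$ that conserves $\mathcal D$. The multiplier and the contraction rate of that equation are
$$\alpha(u)=\nu+\frac{(Au,F(u))}{E_4(u)},\qquad \sigma(u)=T\alpha(u)+(Au,\partial\alpha(u)). \tag{2.3}$$
Neither depends on $\nu$. As in [1], $\sigma$ will be regarded as an observable for (2.1).

It is convenient to use the scalar product $\langle u,v\rangle=(u,Av)$ in 2D and $\langle u,v\rangle=(u,v)$ in 3D, with norm $|u|_*$. In both cases
$$\langle u,F(u)\rangle\le-\nu|u|_*^2+|f|_*|u|_* . \tag{2.4}$$
Hence large balls are forward invariant and carry all invariant distributions.

The function $\sigma$ is undefined at $u=0$. To make it bounded and continuous, modify it outside a large ball and in a small neighbourhood of $0$ free of steady solutions. The results hold for every such modification.

For a single-mode forcing $\pm k_0$, as in [1], the modification is invisible to invariant distributions. Indeed the orbit through $0$ is $(1-e^{-\nu k_0^2t})f/(\nu k_0^2)$, which is unbounded in the past. So the compact set of bounded complete orbits avoids $0$.

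## 3. Stationary states and Fluctuation Relation

Long times and vanishing noise can be taken in two orders [13]. Both are treated.

**(N)** *Vanishing noise.* Consider
$$dv=F(v)\,dt+\varepsilon\,G^{1/2}dB, \tag{3.1}$$
where $B$ is a standard Brownian motion for $\langle\cdot,\cdot\rangle$ and $G$ is any positive definite matrix. By (2.4), $e^{b|v|_*^2}$ is a Lyapunov function for small $b=b(\varepsilon)>0$. So there is a unique stationary state $\mu_\varepsilon$, and it has Gaussian tails [15]. Nothing is assumed about the noiseless flow. Here $\mathcal M$ denotes the set of all invariant distributions of (2.1), and $\mathcal B$ any large ball.

**(D)** *No noise, Chaotic Hypothesis.* The stationary state is the SRB distribution on an attractor $\mathcal A$, which is a transitive Anosov surface or an Axiom A attractor. Here $\mathcal M$ denotes the set of invariant distributions on $\mathcal A$, and $\mathcal B=\mathcal A$. If the forcing has a continuous symmetry, as a single mode does, hyperbolicity is meant for the quotient flow. The group is then supposed to act freely near $\mathcal A$, and the observables to be invariant.

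Let $\phi$ be a bounded continuous observable and $\bar\phi_\tau$ its average over a time $\tau$. Let $\mathbf P$ be the stationary law of the motion. The rate function is
$$I(s)=\lim_{\delta\to0}\ \limsup_{\varepsilon\to0}\ \limsup_{\tau\to\infty}\ -\frac1\tau\log \mathbf P\big(|\bar\phi_\tau-s|<\delta\big), \tag{3.2}$$
with the limit in $\varepsilon$ omitted in case (D). Everything below holds equally with lower limits, or along any sequence $\varepsilon\to0$.

The *FR with slope $c>0$ holds at $s>0$* if
$$I(s)<\infty\quad\text{and}\quad I(-s)=I(s)+c\,s . \tag{3.3}$$
The relation of [1] is the case $\phi=\sigma$, $c=1$, $s=p\,\sigma_+$, where $\sigma_+$ is the stationary mean of $\sigma$. The Fluctuation Theorem, when it applies, gives (3.3) throughout the range of possible fluctuations, in particular at $p=1$.

Let $s_-$ and $s_+$ be the minimum and the maximum of $\mu(\phi)$ over $\mu\in\mathcal M$. Weak limits of averages along ever longer orbit segments in $\mathcal B$ belong to $\mathcal M$. Hence, for each $\delta>0$,
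$$s_--\delta\le\bar\phi_\tau(u)\le s_++\delta\quad\text{for all }u\in\mathcal B\text{ and all large }\tau. \tag{3.4}$$

Define $\kappa$ by
$$\nu^2\kappa^6=\max_{\mu\in\mathcal M}\mu(E_4)\quad(d=2),\qquad \nu^2\kappa^4=\max_{\mu\in\mathcal M}\mu(\mathcal D)\quad(d=3). \tag{3.5}$$
This is the largest Kraichnan, respectively Kolmogorov, wave number of a distribution in $\mathcal M$.

In 2D the enstrophy balance gives $\nu\mu(E_4)=\mu((f,Au))\le\mu(E_4)^{1/2}$. In both dimensions the energy balance gives $\nu\mu(\mathcal D)=\mu((f,u))\le\mu(\mathcal D)^{1/2}$. Thus $\mu(\mathcal D)\le R^2$ and, for every $N$,
$$\kappa\le R^{2/3}\quad(d=2),\qquad \kappa\le R\quad(d=3). \tag{3.6}$$

## 4. Local Lyapunov spectrum

Let $J(u)$ be the Jacobian matrix of $F$, and $J^s(u)$ its symmetric part with respect to $\langle\cdot,\cdot\rangle$. Let $\Theta(u)$ be the sum of the positive eigenvalues of $J^s(u)$. No volume element, of any dimension, grows at a rate larger than $\Theta$. Put
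$$\Lambda=\max_{\mu\in\mathcal M}\mu(\Theta).$$

**Lemma 1.** $\Lambda\le3(\kappa/N)^4\,\nu T$.

*Proof.* In 2D identify a tangent vector $z$ with its vorticity, so that $|z|_*$ is the $L_2$ norm of that vorticity. In both dimensions $J$ is the sum of $-\nu A$, of the transport by $u$, which is antisymmetric, and of an operator $K$. In 3D, $Kz$ is the projection of $-z\cdot\partial u$. In 2D it is the projection of $-z\cdot\partial\omega$, where $\omega$ is the vorticity of $u$.

Let $e_h$ be the orthonormal basis of complex plane waves, with two polarizations for each $h$ in 3D. The velocity of $e_h$ has constant modulus, equal to $1/|h|$ in 2D and to $1$ in 3D. Therefore
$$|Ke_h|_*^2\le \frac{E_4}{h^2}\quad(d=2),\qquad \sum_{\rm pol.}|Ke_h|_*^2\le\mathcal D\quad(d=3). \tag{4.1}$$

Let $P$ be the spectral projection of $J^s$ on its positive eigenvalues. Since $|Pe_h|_*\le1$,
$$\Theta=\sum_h\Big(\mathrm{Re}\langle Pe_h,Ke_h\rangle-\nu h^2|Pe_h|_*^2\Big)\le\sum_h\min\Big(|Ke_h|_*,\ \frac{|Ke_h|_*^2}{4\nu h^2}\Big).$$

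In 2D there are $8j$ wave vectors with $\max_i|h_i|=j$, and they have $|h|\ge j$. Averaging, and using (4.1) and (3.5),
$$\Lambda\le\nu\sum_{j\ge1}\min\Big(8\kappa^3,\frac{2\kappa^6}{j^3}\Big)\le\nu\int_0^\infty\min\Big(8\kappa^3,\frac{2\kappa^6}{y^3}\Big)dy=\frac{12}{4^{1/3}}\,\nu\kappa^4\le8\nu\kappa^4 .$$
In 3D there are $24j^2+2$ such vectors, so
$$\Lambda\le\tfrac14\nu\kappa^4\sum_hh^{-2}\le\tfrac{13}2\,\nu N\kappa^4 .$$
The lower bounds on $T$ after (2.2) conclude the proof. ∎

The 3D estimate uses only the energy balance, so no regularity assumption enters.

## 5. Cost of a fluctuation

The rate function takes no value strictly between $\Lambda$ and $\infty$.

**Lemma 2.** *In both cases (N) and (D), $0\le I(s)\le\Lambda$ for $s\in[s_-,s_+]$, and $I(s)=\infty$ for all other $s$.*

*Proof in case (D).* The second statement is (3.4).

The first uses the Gibbs property of the SRB distribution $\mu$ [10]. For each small $r>0$ there is $C_r>0$ such that, for all $u\in\mathcal A$ and $\tau>0$,
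$$\mu\{v:\ |S_tv-S_tu|_*<r\ \text{ for }0\le t\le\tau\}\ \ge\ C_r/\mathcal J_\tau(u). \tag{5.1}$$
Here $\mathcal J_\tau(u)$ is the Jacobian of $S_\tau$ along the unstable space. By Sec. 4, $\mathcal J_\tau(u)\le e^{\tau\bar\Theta_\tau(u)}$. This remains true for a quotient flow, because passing to the quotient projects tangent vectors orthogonally and cannot increase volumes.

The set $\mathcal A$ is connected, and the continuous function $\bar\phi_\tau$ has means $s_-$ and $s_+$ in two distributions on $\mathcal A$. So, for any $s\in[s_-,s_+]$ and any $\tau$, there is $u\in\mathcal A$ with $\bar\phi_\tau(u)=s$. If $r$ is small, depending only on $\delta$ and $\phi$, the set in (5.1) lies in $\{|\bar\phi_\tau-s|<\delta\}$. Applying (3.4) to $\Theta$ gives $I(s)\le\Lambda$. ∎

In case (N) there is no hyperbolicity to use. Appendix A obtains the bound $I\le\Lambda$ by steering the noisy motion along an arbitrary orbit. Appendix B proves the second statement.

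## 6. Fluctuation Relation

**Theorem 1.** *Let $d=2$ or $3$, and let $R$, $N$, $f$ and $\phi$ be arbitrary. In both cases (N) and (D), if $I(s)$ and $I(-s)$ are finite then*
$$|I(-s)-I(s)|\le3(\kappa/N)^4\,\nu T .$$
*In particular a FR with slope $c$ can hold at $s$ only if (1.1) holds.*

*Proof.* By Lemma 2 both rates lie in $[0,\Lambda]$, and Lemma 1 bounds $\Lambda$. The FR at $s$ makes both rates finite, with difference $cs$. ∎

It remains to see that $\sigma$ reaches the forbidden values.

**Theorem 2.** *Let $\phi=\sigma$ and $N\ge2\kappa$; by (3.6) it is enough that $N\ge2R^{2/3}$ in 2D, or $N\ge2R$ in 3D. Let $c>6(\kappa/N)^4$, for instance $c=1$.*

*a) In case (N) there is $s_*$ with $|s_*-\nu T|\le\frac12\nu T$ and $I(s_*)<\infty$. The FR with slope $c$ fails at $s_*$.*

*b) In case (D) the FR with slope $c$ at $p=1$ forces $c\,\sigma_+\le3(\kappa/N)^4\nu T$. So it fails if $\sigma_+\ge\frac12\nu T$.*

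*Proof.* Part b) is Theorem 1 at $s=\sigma_+$.

For a), (2.4) and Brouwer's theorem give a steady solution $u_*$, and $u_*\neq0$ because $f\ne0$. Its Dirac mass belongs to $\mathcal M$. So $s_*=\sigma(u_*)$ lies in $[s_-,s_+]$, and $I(s_*)<\infty$ by Lemma 2.

Differentiating (2.3) at a zero of $F$ gives
$$s_*=\nu T+\frac{(z,J(u_*)z)}{\|z\|^2},\qquad z=Au_* .$$
Hence
$$|s_*-\nu T|\le\nu dN^2+\sum_k|k|\,|u_{*,k}|.$$
Now use the Schwarz inequality, (3.5) and $\kappa\le N/2$. In 2D, $\sum_kk^{-2}\le8N$, so the last sum is at most $\nu\kappa^3\sqrt{8N}\le\nu N^4$. In 3D it is at most $\nu\kappa^2(2N+1)^{3/2}\le\frac14\nu N^2(2N+1)^{3/2}$.

By (2.2), in both dimensions $|s_*-\nu T|\le\frac12\nu T$. Then $cs_*>3(\kappa/N)^4\nu T$, which contradicts (1.1). ∎

Three comments are in order.

1) The proviso in b) is part of the picture proposed in [1]. There $R\alpha$ is found to have mean close to 1 in both flows, and $\sigma\simeq T\alpha$, so that $\sigma_+\simeq\nu T$. Under the Chaotic Hypothesis, that property and the FR are incompatible for $N\ge2\kappa$.

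2) The violation is large. Either $I(-s_*)=\infty$, or the apparent slope $(I(-s_*)-I(s_*))/s_*$ has modulus at most $6(\kappa/N)^4$. Negative fluctuations are thus either far too rare or far too frequent.

3) For the forcing of [1], with $k_0=(2,-1)$, the laminar solution gives $s_*=\nu(T-5)$. At $R=2048$ the theorem applies to every $N\ge323$.

## 7. Strong dissipation

Sec. 8 of [1] proposes two ways of retaining a FR when the attractor is thin.

*The reduced slope.* If $n^*\ge1$ then $n^*/n\ge2/\mathcal N\ge1/(26N^d)$. This exceeds $6(\kappa/N)^4$ as soon as $N^{4-d}>156\,\kappa^4$. So, at any fixed $R$, Theorem 2 excludes the slope $n^*/n$ for all large $N$, whatever the value of $n^*\geq 1$.

*The partial sum of exponents.* As in [1], let $\lambda_0(u)\ge\dots\ge\lambda_{\mathcal N-1}(u)$ be the eigenvalues of the symmetric part of $J(u)$ in the energy metric. The contraction on the attractor is identified there with
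$$\sigma_m(u)=-\sum_{k<m}\big(\lambda_k(u)+\lambda_{\mathcal N-1-k}(u)\big)$$
for $m=n^*$. For this observable neither noise nor hyperbolicity is needed.

**Theorem 3.** *Let $N^{4-d}>1728R^4$ and $1\le m\le n$. For all large $\tau$, the time average of $\sigma_m$ is positive with probability 1 in every invariant distribution of (2.1). Hence $\sigma_m$ obeys no FR.*

*Proof.* The symmetric part of $J$ differs from $-\nu A$ by an operator of norm at most
$$\sup_x|\partial u|\le(3N)^{d/2}\mathcal D^{1/2}.$$
At most $(d-1)((N+1)^d-1)\le n$ eigenvalues of $A$ are $\le N^2/4$. So Weyl's inequality gives, for $k<n$,
$$\lambda_k+\lambda_{\mathcal N-1-k}\le-\tfrac14\nu N^2+2(3N)^{d/2}\mathcal D^{1/2}.$$
Since $\mu(\mathcal D)\le R^2$, the right side has negative mean in every invariant distribution when $N^{4-d}>64\cdot3^dR^4$. Thus $s_->0$ for $\sigma_m$, and (3.4) on a large ball concludes the proof. ∎

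*Comparison with the reversible flow.* Let $b$ be the reversible vector field on the surface $\mathcal D=D$, which is a sphere in the enstrophy metric. Since $b$ is tangent to all concentric spheres, its surface divergence is $-\sigma$.

Add an isotropic noise on the sphere, and let
$$L_z=\tfrac12\varepsilon^2\Delta_{\rm sphere}+b\cdot\partial-z\sigma .$$
The map $u\to-u$ carries the adjoint of $L_z$ into $L_{1-z}$. By the argument of [13], the FR then holds with slope 1 for all $N$, $D$ and $\varepsilon>0$. So, in the setting (N) and for $N\ge2\kappa$, Theorem 2a shows that the two equations have *different* large deviations of $\sigma$.

Without noise the reversible flow meets an obstruction of its own. Let $d=2$, and suppose it has an attractor as in (D), with $m$ unstable directions. The Jacobian of $b$ consists of the antisymmetric transport and of three further terms:

- $K$, of norm at most $(8NE_4)^{1/2}\le4N^{3/2}D^{1/2}$, by (4.1) and $E_4\le2N^2D$.
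- $-\alpha A$, of norm at most $2N^2D^{-1/2}$, because $|\alpha|\le E_4^{-1/2}\le D^{-1/2}$.
- $z\mapsto-(\partial\alpha,z)Au$, of norm at most $6N^2D^{-1/2}$, because $|(\partial\alpha,z)|\le3\|Az\|/E_4$ and $|Au|_*^2\le2N^2E_4$.

Every Lyapunov exponent is therefore at most $L=8N^2D^{-1/2}+4N^{3/2}D^{1/2}$. In each ergodic distribution $\mu$ on the attractor, the exponents add up to $-\mu(\sigma)$, and only $m$ of them are positive. Hence $s_-\ge-mL$.

By (3.4), a FR at $p=1$, with any slope, then requires $m\ge\sigma_+/L$. If $\sigma_+\ge\frac12\nu T$, and $N\to\infty$ at fixed $\nu$ and $D$, this means
$$\liminf\ m/\mathcal N\ge\nu\sqrt D/24 .$$
So the FR for $\sigma$ fails in the reversible flow too, whenever the unstable directions are a vanishing fraction of the total.

## 8. Problems on weak dissipation

The results concern the limit $\tau\to\infty$ in resolved flows, and three questions remain open.

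1) For $N\ll\kappa$ the bound (1.1) is no obstruction. This is the regime of the 48-mode test in [1], which is also made at finite $\tau$. Nothing above contradicts that test. Whether the FR is exact there, or holds only in a window of times, is not decided.

2) For noiseless states without hyperbolicity only Theorem 3 applies. Theorems 1 and 2b extend to any such state with connected support in which the probability in (5.1) is at least $e^{-\tau\bar\Theta_\tau(u)-o(\tau)}$, uniformly on the support.

3) A proof that $\sigma_+$ is of order $\nu T$ in every stationary state would remove the proviso from Theorem 2b.

## Appendix A. Noise: proof that $I\le\Lambda$ on $[s_-,s_+]$

Fix $\delta,\eta>0$. Constants $C$ do not depend on $\varepsilon$ or $\tau$, and $O_\varepsilon(1)$ denotes quantities bounded in $\tau$ at fixed $\varepsilon$.

*1) Reference path.* Write $s=as_++(1-a)s_-$ with $a\in[0,1]$. Choose ergodic $\mu_\pm\in\mathcal M$ with $\mu_\pm(\phi)=s_\pm$, and points $u_\pm$ typical for them. Let $w(t)=S_tu_+$ for $t<a\tau$, and $w(t)=S_{t-a\tau}u_-$ afterwards.

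The path $w$ is bounded and has at most one jump. As $\tau\to\infty$,
$$\bar\phi_\tau(w)\to s,\qquad \limsup\bar\Theta_\tau(w)\le\Lambda .$$
Below $J=J(w(t))$.

*2) Riccati equation.* Solve backwards in time
$$-\dot\Pi=J^{T}\Pi+\Pi J-\Pi G\Pi+\eta^2,\qquad\Pi(\tau)=\eta . \tag{A.1}$$
If $e$ is a unit eigenvector of $\Pi$ with eigenvalue $y$, then
$$-\langle e,\dot\Pi e\rangle=2y\langle e,Je\rangle-y^2\langle e,Ge\rangle+\eta^2 .$$
This is positive for small $y$ and negative for large $y$, uniformly in $t$. So the solution exists on $[0,\tau]$, and $C^{-1}\le\Pi\le C$.

Let $X=\Pi(\eta+\Pi)^{-1}$, so that $0\le X\le1$ and $\Pi X\ge\Pi-\eta$. Then
$$\begin{aligned}-\frac d{dt}\log\det(\eta+\Pi)&=2\operatorname{tr}(XJ^s)-\operatorname{tr}(G\Pi X)+\eta^2\operatorname{tr}(\eta+\Pi)^{-1}\\&\le2\Theta(w)-\operatorname{tr}(G\Pi)+\eta(\mathcal N+\operatorname{tr}G).\end{aligned}$$
The logarithm is bounded, hence
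$$\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau\operatorname{tr}(G\Pi)\,dt\le\Gamma:=2\Lambda+\eta(\mathcal N+\operatorname{tr}G). \tag{A.2}$$

*3) Steering.* Put $\xi=v-w$. Let $\mathbf Q$ be the law, with $v(0)$ distributed as $\mu_\varepsilon$, of (3.1) with the extra drift
$$U=-G\Pi\xi-\mathcal E(\xi).$$
Since $F(w+\xi)=F(w)+J\xi+\mathcal E(\xi)$, under $\mathbf Q$ the process $\xi$ solves a linear equation. Namely $\xi=\xi_0+\varepsilon\zeta$, where
$$\dot\xi_0=(J-G\Pi)\xi_0,\qquad d\zeta=(J-G\Pi)\zeta\,dt+G^{1/2}dB,\qquad\zeta(0)=0 .$$
The part $\xi_0$ carries the initial datum and the bounded jump at $t=a\tau$.

With $Z=\Pi G\Pi+\eta^2$, and $\mathbf E$ the expectation under $\mathbf Q$, (A.1) gives
$$\frac d{dt}\langle\xi_0,\Pi\xi_0\rangle=-\langle\xi_0,Z\xi_0\rangle,\qquad \frac d{dt}\mathbf E\langle\zeta,\Pi\zeta\rangle=-\mathbf E\langle\zeta,Z\zeta\rangle+\operatorname{tr}(G\Pi).$$
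Note that $Z\ge\Pi/C$. By the first identity, $\xi_0$ decays exponentially after $t=0$ and again after the jump. Therefore
$$\mathbf E\int_0^\tau(|\xi_0|_*^2+|\xi_0|_*^4)\,dt=O_\varepsilon(1).$$
By the second identity, $\mathbf E|\zeta|_*^2\le C$. As $\zeta$ is Gaussian, also $\mathbf E|\zeta|_*^4\le C$. Integrating the same identity,
$$\mathbf E\int_0^\tau\langle\Pi\zeta,G\Pi\zeta\rangle\,dt\le\int_0^\tau\operatorname{tr}(G\Pi)\,dt .$$

Neither equation explodes, so Girsanov's formula gives the relative entropy of $\mathbf Q$ with respect to $\mathbf P$ on $[0,\tau]$:
$$H=\frac1{2\varepsilon^2}\,\mathbf E\int_0^\tau\langle U,G^{-1}U\rangle\,dt .$$
Use $|\mathcal E(\xi)|_*\le C|\xi|_*^2$, the triangle inequality and (A.2) to get
$$\limsup_{\tau\to\infty}H/\tau\le\tfrac12\big(\sqrt\Gamma+C\varepsilon\big)^2 . \tag{A.3}$$

*4) Conclusion.* Let $\Omega=\{|\bar\phi_\tau-s|<\delta\}$. As $\phi$ is bounded and continuous and $w$ stays in a compact set,
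$$|\phi(w+\xi)-\phi(w)|\le\tfrac12\delta+C|\xi|_*^2 .$$
Markov's inequality then gives $\liminf_\tau\mathbf Q(\Omega)\ge1-C\varepsilon^2$.

The entropy inequality reads
$$-\log\mathbf P(\Omega)\le\frac{H+\log2}{\mathbf Q(\Omega)} .$$
Insert (A.3), then let $\varepsilon\to0$, $\eta\to0$ and $\delta\to0$, in this order. This gives $I(s)\le\Lambda$. ∎

## Appendix B. Noise: proof that $I=\infty$ outside $[s_-,s_+]$

Replacing $\phi$ by $-\phi$ if needed, it suffices to treat $s>s_+$. Fix $\delta>0$. By (2.4) there is $r$ with $\langle u,F(u)\rangle\le-|u|_*$ for $|u|_*\ge r$. Let $\mathcal B$ be the ball of radius $3r$.

Take a smooth $\psi$ with $|\psi-\phi|\le\delta$ on $\mathcal B$. By (3.4) there is $\theta$ with $\bar\psi_\theta\le s_++2\delta$ on $\mathcal B$. The smooth function
$$V_0(u)=-\int_0^\theta(1-t/\theta)\,\psi(S_tu)\,dt$$
satisfies $F\cdot\partial V_0=\psi-\bar\psi_\theta$. So, with $V=V_0$, the inequality
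$$\phi\le s_++3\delta+F\cdot\partial V \tag{B.1}$$
holds on $\mathcal B$.

To make it global, take $V=\chi V_0-\beta\,g(|u|_*)$. Here $\chi$ is smooth, equal to 1 for $|u|_*\le2r$ and to 0 outside $\mathcal B$. The function $g$ is smooth and nondecreasing, with $g=0$ on $[0,r]$ and $g'=1$ on $[2r,\infty)$.

The second term of $V$ contributes at least $\beta g'\ge0$ to $F\cdot\partial V$. So (B.1) holds everywhere if $\beta$ is large. Moreover $V$ has bounded first and second derivatives, and $-C(1+|u|_*)\le V\le C$.

Itô's formula for (3.1) now gives
$$\tau\bar\phi_\tau\le(s_++3\delta+C\varepsilon^2)\tau+C(1+|v(0)|_*)+\varepsilon Y_\tau ,$$
where $Y$ is a continuous martingale with quadratic variation at most $C\tau$. For small $\varepsilon$ the exponential martingale inequality yields
$$\mathbf P(\bar\phi_\tau>s_++6\delta)\le e^{-\delta^2\tau/(C\varepsilon^2)}+\mu_\varepsilon\big(C(1+|v|_*)>\delta\tau\big).$$
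The last term has Gaussian decay in $\tau$. So the rate is at least $\delta^2/(C\varepsilon^2)$, which diverges as $\varepsilon\to0$. As $\delta$ is arbitrary, $I(s)=\infty$ for all $s>s_+$. ∎
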